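\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,eucal,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dop}{\Delta^{\op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\colax}{\mathrm{colax}}
\newcommand{\pcolax}{\mathrm{(co)lax}}
\newcommand{\radj}{\mathrm{radj}}
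\newcommand{\const}{\mathrm{const}}
\newcommand{\FUN}{\mathrm{FUN}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Lax}{\mathrm{Lax}}
\newcommand{\LAX}{\mathrm{LAX}}
\newcommand{\ADJ}{\mathrm{ADJ}}
\newcommand{\MND}{\mathrm{MND}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\CatI}{\mathrm{Cat}_{\infty}}
\newcommand{\CATI}{\mathrm{CAT}_{\infty}}
\newcommand{\PR}{\mathrm{PR}^{L}}
\newcommand{\fadj}{\mathfrak{adj}}
\newcommand{\fmnd}{\mathfrak{mnd}}
\newcommand{\icat}{$\infty$-category}
\newcommand{\icats}{$\infty$-categories}
\newcommand{\itcat}{$(\infty,2)$-category}
\newcommand{\itcats}{$(\infty,2)$-categories}
\DeclareMathOperator*{\colim}{colim}

\title[On lax functors, adjunctions, and monadicity]{On lax functors, adjunctions,\\ and monadicity in $(\infty,2)$-categories}
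\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that lax functors from any $(\infty,2)$-category $\mathcal{B}$ to a sufficiently complete one, with lax transformations as morphisms, are equivalent to ordinary functors on $\mathcal{B}$ equipped with a monadic family of right adjoints, with natural transformations as morphisms. The case where $\mathcal{B}$ is a point is the comparison of monads with monadic right adjoints due to Haugseng and Heine. For the proof we compute the result of freely attaching adjunctions to $\mathcal{B}$, and establish a universal property for the transport of lax functors along adjunctions. We also give a monadicity criterion for diagrams of presentable $\infty$-categories, and identify iterated distributive laws with certain commutative cubes.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
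There are three natural ways to specify a \emph{lax functor} $F$ from an \itcat{} $\B$ to an \itcat{} $\X$:
\begin{enumerate}[(A)]
\item We can give objects $F(b)$, morphisms $F(f)$, and a coherent system of 2-morphisms $F(g)F(f) \to F(gf)$ and $\id \to F(\id)$.
\item We can give an ordinary functor $G \colon \B \to \X$ and morphisms $u_b \colon G(b) \to F(b)$ with left adjoints $v_b$, and put $F(f) := u_cG(f)v_b$ for $f \colon b \to c$.
\item We can give a functor $\fmnd_\B \to \X$, where $\fmnd_\B$ is the envelope of $\B$, whose morphisms are strings of morphisms in $\B$.
\end{enumerate}
Descriptions (A) and (C) agree by the universal property of the envelope. This paper compares (B) with (C), including morphisms and 2-morphisms.

When $\B$ is the point $C_0$, a lax functor is a monad. In this case Haugseng \cite[Theorems 1.1 and 1.2]{Hau}, building on Riehl--Verity \cite{RV} and Zaganidis \cite{Zag}, identified monads and their lax morphisms with monadic right adjoints and commutative squares, provided $\X$ is modelled by an $\infty$-cosmos. Heine \cite{Heine} proves such a comparison for every $\X$ with Eilenberg--Moore objects. For other $\B$, the closest homotopy-coherent result we know is the reconstruction theorem of Ayala, Mazel-Gee and Rozenblyum \cite[Theorem A]{AMR}, which concerns unital lax diagrams of presentable stable \icats{} indexed by a poset.\footnote{For ordinary categories the relation between (A) and (B) is due to Street \cite{StLax}. It was extended within 2-category theory by Lack \cite{LackMor} and Hirata \cite{Hirata}; see also \cite{Fujii} for graded monads.} We will allow both $\B$ and $\X$ to be arbitrary.

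The morphisms we use for (C) are the lax transformations, so we put
\[ \LAX(\B,\X) := \FUN(\fmnd_\B,\X)_\lax. \]
For (B), let $S$ be the space of objects of $\B$, and let $\B^+ := \B \amalg_S (S \times C_1)$ be the result of attaching an outgoing arrow to every object. A functor $\B^+ \to \X$ is a pair $(G,u)$, and we write
\[ \ADJ_\B(\X) \subseteq \FUN(\B^+,\X) \]
for the full sub-\itcat{} where every $u_b$ is a right adjoint. Its morphisms are ordinary natural transformations. In \S\ref{sec:adj} we make the formula in (B) coherent:

\begin{thm}\label{thm:A}
  Let $\fadj_\B$ be obtained from $\B$ by freely attaching an outgoing right adjoint to every object. The targets of these right adjoints span a copy of $\fmnd_\B$. Moreover, $\ADJ_\B(\X)$ is equivalent to the \itcat{} of functors $\fadj_\B \to \X$ and those lax transformations whose restriction to $\B$ is natural.
\end{thm}

Restriction to $\fmnd_\B$ therefore defines a functor
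\[ T \colon \ADJ_\B(\X) \to \LAX(\B,\X). \]
We say that a lax functor \emph{admits algebras} if it has a pointwise right Kan extension along $\fmnd_\B \hookrightarrow \fadj_\B$, and that $(G,u)$ is \emph{monadic} if it is the pointwise right Kan extension of its restriction. For $\B = C_0$ these are the usual notions of having an Eilenberg--Moore object and of being a monadic right adjoint. Our main result, proved in \S\ref{sec:alg}, is the following:

\begin{thm}\label{thm:main}
  Let $\B$ and $\X$ be \itcats{}.
  \begin{enumerate}[(i)]
  \item The functor $T$ restricts to an equivalence of \itcats{} between the monadic objects of $\ADJ_\B(\X)$ and the lax functors that admit algebras.
  \item Suppose every lax functor from $\B$ to $\X$ admits algebras, as is the case if $\B$ is small and $\X$ has small weighted limits. Then $T$ has a fully faithful right adjoint, whose image consists of the monadic objects. In particular,
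    \[ \LAX(\B,\X) \simeq \FUN(\B^+,\X)_{\mathrm{monadic}}. \]
  \item For arbitrary $\X$, put $\widehat{\X} := \FUN(\X^\op,\CATI)$. Then $\LAX(\B,\X)$ is equivalent to the full sub-\itcat{} of $\FUN(\B^+,\widehat{\X})$ on the monadic pairs $(G,u)$ where every $u_b$ has representable target.
  \item If $\B = C_0$, then $T$ has a right adjoint only if the hypothesis of (ii) holds.
  \end{enumerate}
\end{thm}

The theorem also applies to lax transformations between \emph{ordinary} functors: under the hypothesis of (ii), it embeds $\FUN(\B,\X)_\lax$ fully faithfully in $\FUN(\B^+,\X)$ (Corollary~\ref{cor:strict}).

We do not deduce Theorem~\ref{thm:main} from the case of monads.\footnote{In particular we use neither Zaganidis's theorem nor the assumption, made in \cite[\S 3]{Hau}, that the Gray tensor product restricts to the classical one on strict 2-categories.} The main step, carried out in \S\ref{sec:transport}, is instead the following statement, which requires no limits in $\X$:

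\begin{thm}\label{thm:B}
  The forgetful functor $\LAX(\B,\X) \to \FUN(S,\X)$ has cocartesian lifts of all morphisms $u$ whose components are right adjoints. The pushforward of a lax functor $G$ along $u$ takes $f \colon b \to c$ to $u_cG(f)v_b$.
\end{thm}

In \S\ref{sec:monadicity} we make the right-hand side of Theorem~\ref{thm:main} explicit for the \itcat{} $\PR$ of presentable \icats{} and colimit-preserving functors:

\begin{thm}\label{thm:monadicity}
  Let $\B$ be small. An object $(G,u)$ of $\ADJ_\B(\PR)$ is monadic if and only if the following conditions hold:
  \begin{enumerate}[(a)]
  \item For every $b$, the functors $u_cG(f)$, where $f \colon b \to c$ runs over all morphisms out of $b$, are jointly conservative.
  \item Every functor $G(f)$ has a left adjoint $G(f)^L$.
  \item For all $f \colon b \to c$, $h \colon b \to d$ and $y \in G(c)$, the unit of this adjunction induces an equivalence
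    \[ \colim_{(g \colon c \to d,\; gf \to h)} u_dG(g)y \longrightarrow u_dG(h)G(f)^Ly. \]
  \end{enumerate}
\end{thm}

Finally, Theorem~\ref{thm:main} can be iterated. In \S\ref{sec:dist} we use this to identify homotopy-coherent distributive laws among $n$ monads with certain commutative $n$-cubes, and show that the diagonal of such a cube is the monadic right adjoint of the composite monad.

\section{Lax Transformations}\label{sec:lax}
In this section we list the known properties of lax transformations that we need, and deduce a lax form of the Yoneda lemma. We use the ordinary Yoneda lemma and the basic theory of weighted limits for \itcats{} without comment; see \cite{Hinich} and \cite[\S 5]{AHM}.

\begin{notation}
  We write $C_n$ for the $n$-cell, $\X^\op$ for $\X$ with its 1-morphisms reversed, and $\X^S := \FUN(S,\X)$ for a space $S$. The \itcat{} $\CATI$ of \icats{} is taken in a universe large enough for the argument at hand. The Gray tensor product \cite{GHL} defines \itcats{} of functors and (co)lax transformations by
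  \[ \Map(\A,\FUN(\J,\X)_\lax) \simeq \Map(\A \otimes \J,\X) \simeq \Map(\J,\FUN(\A,\X)_\colax). \]
  A lax transformation $\alpha \colon F \to F'$ has naturality 2-morphisms
  \[ \alpha_g \colon F'(g)\alpha_x \to \alpha_yF(g) \qquad (g \colon x \to y), \]
  and is called \emph{strong} if these are invertible. We write $\Nat(F,F')$ and $\Lax(F,F')$ for the mapping \icats{} in $\FUN(\J,\X)$ and $\FUN(\J,\X)_\lax$.
\end{notation}

\begin{propn}\label{propn:facts}\
  \begin{enumerate}[{\upshape(L1)}]
  \item The functors $\FUN(-,\X)_\pcolax$ take colimits to limits, and there is a natural equivalence
    \[ \FUN(\J,\FUN(\A,\X)_\colax)_\lax \simeq \FUN(\A,\FUN(\J,\X)_\lax)_\colax. \]
  \item $\FUN(\J,\X)$ is the wide, locally full sub-\itcat{} of strong transformations in $\FUN(\J,\X)_\pcolax$. The two agree if $\J$ is a space.
  \item If $\X' \subseteq \X$ is locally full, then $\FUN(\J,\X')_\lax$ is the locally full sub-\itcat{} of $\FUN(\J,\X)_\lax$ on the functors with values in $\X'$ and the transformations with components in $\X'$.
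  \item A 2-morphism in $\FUN(\J,\X)_\pcolax$ is invertible if its components are.
  \item The functors $\FUN(\J,-)$ and $\FUN(\J,-)_\lax$ preserve adjunctions between \itcats{}, with units and counits given componentwise.
  \item A lax transformation $\alpha \colon F \to F'$ has a right adjoint if and only if it is strong and its components have right adjoints. It has a left adjoint if and only if its components have left adjoints and the mates $\alpha_y^LF'(g) \to F(g)\alpha_x^L$ are invertible.
  \item The inclusions $\FUN(\J,\CATI) \to \FUN(\J,\CATI)_\pcolax$ preserve tensors with \icats{}.
  \item The space of morphisms in $\FUN(C_1,\X)_\colax$ from $a \colon A \to A'$ to $c \colon C \to C'$ is naturally the space of triples $(p \colon A \to C,\ p' \colon A' \to C',\ p'a \to cp)$.
  \end{enumerate}
\end{propn}
\begin{proof}
  For (L1)--(L3) see \cite[\S\S 2.2, 2.6, 2.8]{AGH}, and for (L5) and (L8) see \cite[\S 2.1]{AHM}. Statement (L6) is \cite[Theorem B]{AGH}; its first half goes back to \cite[\S 4]{Hau}. By \cite[Theorem A]{AGH}, unstraightening embeds $\FUN(\J,\CATI)_\lax$ fully faithfully in \itcats{} over $\J$. There the tensor with $K$ is the product with $K$, which gives the lax case of (L7). We need the colax case only for $\J = C_1$, where it follows in the same way from \cite[Theorem E]{HHLN}. Unstraightening also gives (L4) for lax transformations in $\CATI$. The general case follows using the Yoneda embedding \cite[Theorem D]{AGH} and reversal of 1-morphisms.
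\end{proof}

We also need the following consequence of (L6) and the work of Riehl and Verity. Here $\fadj$ is the walking adjunction, with left adjoint $l \colon {-} \to {+}$ and right adjoint $r \colon {+} \to {-}$.

\begin{thm}[Haugseng {\cite[Theorem 1.1]{Hau}}]\label{thm:hau}
  Restriction to $r$ is an equivalence from $\FUN(\fadj,\X)_\lax$ to the full sub-\itcat{} $\FUN(C_1,\X)_\radj \subseteq \FUN(C_1,\X)$ of right adjoints.
\end{thm}

\begin{remark}\label{rmk:mate}
  For a lax morphism $\phi$ of adjunctions, $\phi_r$ is thus invertible. Compatibility of $\phi$ with the unit says that $\phi_l$ is the mate of $\phi_r^{-1}$.
\end{remark}

\begin{lemma}\label{lem:swap}
  The equivalence of (L1) identifies
  \begin{enumerate}[(i)]
  \item $\FUN(\J,\FUN(\A,\X))_\lax$ with the full sub-\itcat{} of $\FUN(\A,\FUN(\J,\X)_\lax)$ on the functors that factor through $\FUN(\J,\X)$;
  \item the morphisms of $\FUN(\J,\FUN(\A,\X)_\colax)$ with the morphisms of $\FUN(\A,\FUN(\J,\X)_\lax)_\colax$ whose components are strong.
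  \end{enumerate}
\end{lemma}
\begin{proof}
  A morphism $\theta$ in the \itcat{} of (L1) restricts to a lax transformation $\theta_a$ for every $a \in \A$ and to a colax transformation $\theta_x$ for every $x \in \J$. By (L4), $\theta$ is strong with respect to $\J$ if and only if every $\theta_a$ is strong, which is (ii). Likewise, $\theta$ is strong with respect to $\A$ if and only if every $\theta_x$ is strong. By (L2) and (L3), both sides of (i) are locally full sub-\itcats{}, and we have just seen that their morphisms are cut out by the same condition. On both sides the objects are the functors $\A \otimes \J \to \X$ that invert the 2-morphism associated to each pair of morphisms in $\A$ and $\J$.
\end{proof}

The next statement is a case of the lax Kan extensions of Abell\'an, Haugseng and Martini \cite[\S 5]{AHM}. We include the short argument.

\begin{lemma}\label{lem:kan}
  For any functor $\epsilon \colon \J \to \B$, the functor $\epsilon^* \colon \FUN(\B,\CATI) \to \FUN(\J,\CATI)_\lax$ has a right adjoint.
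\end{lemma}
\begin{proof}
  Apply (L5) to the adjunction $\colim \dashv \const$ for diagrams indexed by an \icat{} $\A$. With Lemma~\ref{lem:swap}(i), this gives $\Lax(\colim_a P_a,F) \simeq \lim_a \Lax(P_a,F)$ for any diagram $P$ in $\FUN(\J,\CATI)$. Together with (L7), this shows that $\Lax(\epsilon^*(-),F)$ takes weighted colimits to limits. It is therefore representable, since $\FUN(\B,\CATI)$ is the free cocompletion of $\B^\op$.
\end{proof}

\begin{lemma}\label{lem:yoneda}
  For $F \colon \J \to \CATI$ and $x \in \J$, the functor $\Lax(\J(x,-),F) \to F(x)$ given by evaluation at $\id_x$ has a left adjoint. It takes $y$ to the strong transformation $\sigma_y$ with $\sigma_y(\id_x) \simeq y$.
\end{lemma}
\begin{proof}
  Put $P := \J(x,-)$ and $\Y := \FUN(C_1,\CATI)_\colax$. A lax transformation $\alpha \colon P \to F$ corresponds to a functor $a \colon \J \to \Y$. By (L7), $\const \colon \CATI \to \Y$ has the right adjoint $\Lambda := \Y(\const(*),-)$. The Yoneda lemma now gives equivalences
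  \[ \Nat(\const \circ P,a) \simeq \Nat(P,\Lambda a) \simeq \Y(\const(*),a(x)), \]
  whose composite is evaluation at $\id_x$. By Lemma~\ref{lem:swap}(ii) and (L8), the space of objects on the left consists of strong transformations $\rho \colon P \to P$ and $\sigma \colon P \to F$ together with a morphism $\sigma \to \alpha\rho$ in $\Lax(P,F)$. That on the right consists of objects $p \in P(x)$ and $y \in F(x)$ together with a morphism $y \to \alpha_x(p)$. On the first two entries our map is the Yoneda equivalence. Passing to the fibres over $(\id_P,\sigma_y)$, we see that evaluation is an equivalence $\Map(\sigma_y,\alpha) \to \Map(y,\alpha_x(\id_x))$.
\end{proof}

\begin{remark}
  For ordinary 2-categories Lemma~\ref{lem:yoneda} is classical. The use of the limit $\Lambda a$ of a lax morphism follows an idea of Lack \cite{LackLim}.
\end{remark}

\section{Attaching Adjunctions}\label{sec:adj}
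Our aim in this section is to prove Theorem~\ref{thm:A}. We first construct $\fadj_\B$ by a formula that visibly contains $\fmnd_\B$, and then verify its universal property.

\begin{defn}
  A \emph{flagged \itcat{}} is a Segal object $\B \colon \Dop \to \CatI$ such that $S := \B_0$ is a space. We write $\int\!\B \to \Dop$ for its cocartesian fibration. Completion is left adjoint to the inclusion of \itcats{} and does not change mapping \icats{}. We suppress it in expressions such as $\FUN(\B,\X)$.
\end{defn}

From now on $\B$ may be any flagged \itcat{}; the results in the introduction hold in this generality. Taking $S = *$, they thus apply to lax monoidal functors into endomorphism \icats{}, that is, to graded monads.

\begin{defn}
  A \emph{lax functor} from $\B$ to $\X$ is a functor $\int\!\B \to \int\!\X$ over $\Dop$ that preserves cocartesian lifts of inert maps. By \cite[\S A.8]{HauMor} (see also \cite[\S 8]{Hau}), lax functors correspond to functors out of the \emph{envelope} $\fmnd_\B$, given by
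  \[ \textstyle\int\!\fmnd_\B := \int\!\B \times_{\Dop} \Act(\Dop). \]
  Here $\Act(\Dop)$ is the category of active arrows in $\Dop$, the pullback uses the source, and the structure map is the target. The envelope has space of objects $S$, and its morphisms are strings of composable morphisms in $\B$. We write $[f]$ for a string of length one, and abbreviate $F([f])$ and $\alpha_{[f]}$ to $F(f)$ and $\alpha_f$.

  As it comes from an adjunction, $\B \mapsto \fmnd_\B$ is a comonad. The counit $\epsilon \colon \fmnd_\B \to \B$ composes strings, and the comultiplication $\delta$ takes $[f]$ to $[[f]]$. Both are the identity on $S$.
\end{defn}

\begin{notation}
  We use the description of $\fadj$ due to Schanuel and Street \cite{SS}, in the following form. A morphism $x \to y$ is a finite ordinal $P$, which must be non-empty if $x$ or $y$ is $+$. A 2-morphism is an order-preserving map, which must preserve the least element if $x = +$ and the greatest element if $y = +$. The composite of $P \colon x \to y$ and $P' \colon y \to z$ is the ordinal sum $P \star P'$ if $y = -$. If $y = +$ it is the quotient of $P \star P'$ that identifies $\max P$ with $\min P'$. The morphisms $l$, $r$ and $\id_+$ are singletons, and $\fmnd$ is the full sub-2-category on the object $-$.
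\end{notation}

\begin{construction}\label{constr:pi}
  We define a functor of ordinary categories $\pi \colon \int\!\fadj \to \Dop$. An object over $[k]$ is a composable string $(P_1,\ldots,P_k)$. Put $P_{\leq t} := P_1 \star \cdots \star P_t$, and let $\pi(P_1,\ldots,P_k)$ be the ordered set of initial segments of $P_{\leq k}$.

  A morphism to $(P'_1,\ldots,P'_m)$ consists of a map $\phi \colon [m] \to [k]$ and, for each $t$, a 2-morphism from the composite of the $P_s$ with $\phi(t-1) < s \leq \phi(t)$ to $P'_t$. These induce an order-preserving map
  \[ a \colon P_{\phi(0)+1} \star \cdots \star P_{\phi(m)} \to P'_{\leq m}, \]
  and $\pi$ takes the morphism to the map $V \mapsto P_{\leq \phi(0)} \cup a^{-1}(V)$.

  This map sends $P'_{\leq t}$ to $P_{\leq \phi(t)}$. It follows that $\pi$ respects composition. It also follows that the active maps $t \mapsto P_{\leq t}$ define a natural transformation $\nu$ from $\pi$ to the projection $\int\!\fadj \to \Dop$.
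\end{construction}

\begin{defn}
  Let $\fadj_\B \colon \Dop \to \CatI$ classify the composite of cocartesian fibrations
  \[ \textstyle\int\!\B \times_{\Dop,\pi} \int\!\fadj \longrightarrow \int\!\fadj \longrightarrow \Dop. \]
  Thus $(\fadj_\B)_0 \simeq S \times \{-,+\}$, and $(\fadj_\B)_k$ is a cocartesian fibration over $\fadj_k$ with fibre $\B_{|P_1|+\cdots+|P_k|}$ at $(P_1,\ldots,P_k)$. The $k$th Segal map is a morphism of cocartesian fibrations over $\fadj_k$, and is an equivalence on fibres by the Segal condition for $\B$. Hence $\fadj_\B$ is a flagged \itcat{}, natural in $\B$.
\end{defn}

A morphism $(b,x) \to (c,y)$ in $\fadj_\B$ is a morphism $P \colon x \to y$ in $\fadj$ together with a $P$-indexed string from $b$ to $c$ in $\B$. Composition at an object $(c,-)$ concatenates strings. Composition at $(c,+)$ in addition composes the two morphisms that meet there.

\begin{construction}\label{constr:maps}
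  There are the following functors, natural in $\B$:
  \begin{itemize}
  \item The transformation $\nu$ restricts to an isomorphism $\int\!\fmnd \cong \Act(\Dop)$. This gives a fully faithful functor $i \colon \fmnd_\B \to \fadj_\B$ onto the objects $(b,-)$.
  \item The object $+$ determines a cocartesian section of $\int\!\fadj$ whose composite with $\pi$ is the identity. This gives $j \colon \B \to \fadj_\B$, with $j(b) = (b,+)$.
  \item Cocartesian transport in $\int\!\B$ along $\nu$ gives $q \colon \fadj_\B \to \B$. We have $qj \simeq \id$ and $qi \simeq \epsilon$.
  \item For the constant simplicial object $S$ we have $\fadj_S \simeq S \times \fadj$, with $q$ the projection. The map $S \to \B$ thus gives $S \times \fadj \to \fadj_\B$, and so adjunctions $l_b \dashv r_b$ in $\fadj_\B$.
  \end{itemize}
  For $f \colon b \to c$ in $\B$, the description of composition shows that
  \begin{equation}\label{eq:rfl}
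    i[f] \simeq r_c \circ j(f) \circ l_b.
  \end{equation}
  It also shows that every morphism of $\fadj_\B$ is a composite of morphisms of the forms $l_b$, $r_b$ and $j(f)$.
\end{construction}

\begin{thm}\label{thm:pushout}
  The natural square
  \[
    \begin{tikzcd}
      S \times \{+\} \arrow{r} \arrow{d} & S \times \fadj \arrow{d} \\
      \B \arrow{r}{j} & \fadj_\B
    \end{tikzcd}
  \]
  is a pushout of flagged \itcats{}.
\end{thm}
\begin{proof}
  Let $\Seg_S$ be the \icat{} of flagged \itcats{} with space of objects $S$. These are $\CatI$-enriched categorical algebras in the sense of \cite{GH} (see \cite[\S 2]{Hau}). Hence the functor $\B \mapsto \B_1$ to graphs, that is, to \icats{} over $S \times S$, is monadic and preserves sifted colimits. Its left adjoint satisfies
  \[ \Free(K)_1 \simeq \coprod_{n \geq 0} K^{(n)}, \qquad K^{(n)} := K \times_S \cdots \times_S K, \qquad K^{(0)} := S. \]
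  Since $S$ is a space, $\times_S$ preserves colimits in each variable, and so sifted colimits in $\Seg_S$ are computed levelwise. The total \icat{} of an unstraightening is a weighted colimit \cite{GHN}, so $\B \mapsto \fadj_\B$ preserves levelwise sifted colimits. The functor $\B \mapsto \B \amalg_S (S \times \fadj)$ also preserves sifted colimits. Every object of $\Seg_S$ is a geometric realization of free ones, so we may assume that $\B = \Free(K)$.

  Put $S' := S \times \{-,+\}$, and view $K$ as a graph on $S'$ supported on $S \times \{+\}$. The pushout is then the coproduct $\A \amalg \Free(K)$ in $\Seg_{S'}$, where $\A = S \times \fadj$. For any $\A \in \Seg_{S'}$, composition gives an equivalence
  \[ \coprod_{n \geq 0} \A_1 \times_{S'} K \times_{S'} \A_1 \times_{S'} \cdots \times_{S'} K \times_{S'} \A_1 \longrightarrow (\A \amalg \Free(K))_1, \]
  where the $n$th term has $n$ factors $K$. Indeed, both sides preserve sifted colimits in $\A$, and for $\A = \Free(L)$ this is the decomposition of words in $L \amalg K$ according to the positions of the letters from $K$.

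  For $x,y \in \{-,+\}$, put $E_0 := \fadj(x,y)$ and
  \[ E_n := \fadj(x,+) \times \fadj(+,+)^{\times (n-1)} \times \fadj(+,y) \qquad (n \geq 1), \]
  and let $D(\B)$ be the part of $(\fadj_\B)_1$ over $\fadj(x,y)$. It remains to show that the composition map
  \begin{equation}\label{eq:comp}
    \coprod_{n \geq 0} K^{(n)} \times E_n \longrightarrow D(\B)
  \end{equation}
  is an equivalence.

  Suppose first that $S = K = *$, so that $\B$ is the one-object category $B\mathbb{N}$. An object of $D(B\mathbb{N})$ is an object $P$ of $\fadj(x,y)$ with a function $P \to \mathbb{N}$, or equivalently with a list of elements $p_1 \leq \cdots \leq p_n$. The morphisms are the 2-morphisms of $\fadj$ that preserve these lists. Cutting $P$ into the closed intervals determined by $p_1,\ldots,p_n$ gives an inverse to \eqref{eq:comp}.

  For general $K$, word length defines a functor $\lambda \colon \B \to B\mathbb{N}$. For every $m$, composition and $\lambda$ give an equivalence $\B_m \simeq \B_1 \times_{\mathbb{N}} \mathbb{N}^m$. Hence the morphism
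  \[ (q,\fadj_\lambda) \colon D(\B) \to \B_1 \times_{\mathbb{N}} D(B\mathbb{N}) \]
  of cocartesian fibrations over $\fadj(x,y)$ is an equivalence. Both $q$ and $\fadj_\lambda$ preserve composition. This equivalence therefore identifies the $n$th summand of \eqref{eq:comp} with the product of $K^{(n)}$ and the $n$th summand of the corresponding map for $B\mathbb{N}$, which completes the proof.
\end{proof}

Combining this with (L1), (L2) and Theorem~\ref{thm:hau} gives the rest of Theorem~\ref{thm:A}:

\begin{cor}\label{cor:adj}
  There is a natural equivalence
  \[ \FUN(\fadj_\B,\X)_\lax \simeq \FUN(\B,\X)_\lax \times_{\X^S} (\FUN(C_1,\X)_\radj)^S, \]
  where the pullback uses the source of a right adjoint. It identifies $\ADJ_\B(\X)$ with the wide, locally full sub-\itcat{} of transformations that are strong on $\B$. \qed
\end{cor}

\section{Transport along Adjunctions}\label{sec:transport}
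We now prove Theorem~\ref{thm:B}, and use it to describe $\ADJ_\B(\X)$ in terms of lax transformations. Throughout this section we write $\J := \fmnd_\B$ and $\M := \LAX(\B,\X)$, and $U \colon \M \to \X^S$ denotes restriction to the objects.

\begin{defn}
  A morphism $\alpha \colon G \to E$ in $\M$ is \emph{cocartesian} if for every $F \in \M$ the functor
  \[ \M(E,F) \to \M(G,F) \times_{\X^S(UG,UF)} \X^S(UE,UF) \]
  is an equivalence of \icats{}. If the components $\alpha_b$ have left adjoints $v_b$, then for $f \colon b \to c$ in $\B$ we write $\alpha_f^\sharp$ for the composite
  \[ E(f) \longrightarrow E(f)\alpha_bv_b \xrightarrow{\alpha_fv_b} \alpha_cG(f)v_b. \]
\end{defn}

\begin{thm}\label{thm:transport}\
  \begin{enumerate}[(i)]
  \item Let $G \in \M$, and let $u$ be a morphism out of $UG$ whose components have left adjoints $v_b$. Then $u$ has a cocartesian lift $\tau \colon G \to u_!G$. We have $(u_!G)(f) \simeq u_cG(f)v_b$, and $\tau_f$ is induced by the counit $v_bu_b \to \id$.
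  \item A morphism $\alpha$ in $\M$ whose components are right adjoints is cocartesian if and only if every $\alpha_f^\sharp$ is invertible.
  \end{enumerate}
\end{thm}

\begin{remark}
  For monads in an $\infty$-cosmos, Haugseng deduces (i) from the comparison with monadic right adjoints \cite[\S 5]{Hau}; our argument runs in the opposite direction. The lax monoidal structure on conjugation by an adjunction is also constructed in \cite[\S 7.3]{BP}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
  We apply the previous section to $\J$ in place of $\B$. By Corollary~\ref{cor:adj},
  \[ \cC := \FUN(\fadj_\J,\X)_\lax \simeq \M \times_{\X^S} (\FUN(C_1,\X)_\radj)^S \]
  is the \itcat{} of pairs $(G,u)$ as in (i). The functor $j^*$ takes $(G,u)$ to $G$, and $Q := q^*$ is the fully faithful functor $G \mapsto (G,\id)$. Let $T' \colon \cC \to \M$ be restriction along
  \[ \J \xrightarrow{\delta} \fmnd_\J \xrightarrow{i} \fadj_\J, \]
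  and put $u_!G := T'(G,u)$. Then $U(u_!G)$ is the target of $u$, and $(u_!G)(f) \simeq u_cG(f)v_b$ by \eqref{eq:rfl}. Since $qi\delta \simeq \epsilon\delta \simeq \id$ under $S$, we have $T'Q \simeq \id$ over $\X^S$. We will show that $T'$ is left adjoint to $Q$.

  There is a natural transformation $\kappa \colon Qj^* \to \id_\cC$, whose component $(G,\id) \to (G,u)$ is the identity on $G$ and is $u$ on the targets of the right adjoints. Put
  \[ \tau := T'\kappa \colon j^* \to T'. \]
  Then $U\tau \simeq u$, naturally in $(G,u)$. Viewed as a lax transformation of functors on $\fadj_\J$, the component of $\kappa$ has identities as its naturality 2-morphisms at $j[f]$ and $r_c$. At $l_b$ it has the counit $v_bu_b \to \id$, by Remark~\ref{rmk:mate}. By \eqref{eq:rfl}, it follows that
  \[ \tau_f \colon u_cG(f)v_bu_b \to u_cG(f) \]
  is induced by the counit. A triangle identity then shows that $\tau_f^\sharp$ is the identity.

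  Since $U\tau \simeq u$, we can define a natural transformation $\eta \colon \id_\cC \to QT'$ whose component $(G,u) \to (u_!G,\id)$ is $\tau$ in $\M$ and the identity on the targets of the right adjoints. The transformation $\eta Q$ is invertible, because $\kappa Q$ is.

  We claim that $T'\eta$ is also invertible. The component of $\eta$ at $(G,u)$ has as naturality 2-morphisms the identity at $r_c$, the map $\tau_f$ at $j[f]$, and the unit $\id \to u_bv_b$ at $l_b$, again by Remark~\ref{rmk:mate}. Its image under $T'$ therefore has identity components, and by \eqref{eq:rfl} its naturality 2-morphism at $[f]$ is $\tau_f^\sharp$. The strings $[f]$ generate all morphisms of $\J$ under composition. So this lax transformation is strong with invertible components, which proves the claim.

  We conclude as in \cite[Proposition 5.2.7.4]{HTT}. Put $L := QT'$, and for $H \in \cC$ and $F \in \M$ consider the functors
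  \[ \cC(LH,QF) \xrightarrow{\eta_H^*} \cC(H,QF) \xrightarrow{L} \cC(LH,LQF) \xrightarrow{\eta_H^*} \cC(H,LQF). \]
  The composite of the last two is composition with the equivalence $\eta_{QF}$. The composite of the first two is $g \mapsto Lg \circ L\eta_H$, which is an equivalence because $L\eta_H$, $\eta_{LH}$ and $\eta_{QF}$ are invertible. By the 2-out-of-6 property the first functor is an equivalence. For $H = (G,u)$ this says that
  \[ \M(u_!G,F) \to \cC((G,u),(F,\id)) \simeq \M(G,F) \times_{\X^S(UG,UF)} \X^S(Uu_!G,UF) \]
  is an equivalence, and by the construction of $\eta$ this is the functor induced by $\tau$ and $U$. This proves (i).

  For (ii), put $u := U\alpha$ and use (i) to write $\alpha \simeq \beta\tau$ with $U\beta \simeq \id$. Then $\alpha$ is cocartesian if and only if $\beta$ is an equivalence, which holds if and only if every $\beta_f$ is invertible. But $\alpha_f^\sharp \simeq \tau_f^\sharp \circ \beta_f \simeq \beta_f$.
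\end{proof}

\begin{defn}
  A \emph{resolution} of $F \in \M$ is a functor $G \colon \B \to \X$ together with a cocartesian morphism $G\epsilon \to F$ whose components are right adjoints.\footnote{The term is borrowed from the theory of graded monads \cite{Fujii}.}
\end{defn}

\begin{cor}\label{cor:res}
  The \itcat{} $\ADJ_\B(\X)$ is equivalent to the full sub-\itcat{} of resolutions in the comma \itcat{}
  \[ \FUN(\B,\X) \times_\M \FUN(C_1,\M). \]
  Under this equivalence, $T$ takes a resolution of $F$ to $F$.
\end{cor}
\begin{proof}
  The mapping \icat{} from $G\epsilon \to F$ to $G'\epsilon \to F'$ is
  \[ \Nat(G,G') \times_{\M(G\epsilon,F')} \M(F,F'). \]
  If the source is cocartesian, this is $\Nat(G,G') \times_{\X^S(G|_S,UF')} \X^S(UF,UF')$. Hence $(G,\alpha) \mapsto (G,U\alpha)$ is a fully faithful functor from resolutions to $\ADJ_\B(\X)$. The natural transformation $\tau$ gives a section, which takes $(G,u)$ to $G\epsilon \to T'(G\epsilon,u)$. Finally, $T'(G\epsilon,u) \simeq T(G,u)$ naturally, because
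  \[ \fadj_\epsilon \circ i \circ \delta \simeq i \circ \fmnd_\epsilon \circ \delta \simeq i. \qedhere \]
\end{proof}

\section{Algebras for Lax Functors}\label{sec:alg}
In this section we prove Theorem~\ref{thm:main}, first for $\X = \CATI$ and then in general by passing to presheaves. We continue to write $\J := \fmnd_\B$.

\begin{defn}
  For $F \in \LAX(\B,\CATI)$, let $\Alg_F \colon \B \to \CATI$ be the value at $F$ of the right adjoint to $\epsilon^*$ from Lemma~\ref{lem:kan}, and let $\gamma \colon \Alg_F \circ \epsilon \to F$ be the counit.
\end{defn}

\begin{remark}\label{rmk:alg}
  By the Yoneda lemma,
  \[ \Alg_F(b) \simeq \Lax(\B(b,\epsilon(-)),F). \]
  An object $x$ thus consists of objects $x(f) \in F(c)$, functorial in $f \in \B(b,c)$, with coherent action maps $F(g)x(f) \to x(gf)$. For ordinary categories this is the second construction of \cite{StLax}. We have $x(f) \simeq \gamma_c\Alg_F(f)x$, and the component of $\gamma_f$ at $x$ is the action map $F(f)x(\id_b) \to x(f)$. By (L4), the functors $\gamma_c\Alg_F(f)$ out of $\Alg_F(b)$ are jointly conservative.
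\end{remark}

\begin{propn}\label{propn:counit}
  The counit $\gamma$ is a resolution of $F$.
\end{propn}
\begin{proof}
  Fix $b$, and let $e \colon \J(b,-) \to \B(b,\epsilon(-))$ be the strong transformation given by $\epsilon$. The \icat{} $\J(b,c)$ is a cocartesian fibration over the category of finite ordinals, and $e_c$ is cocartesian transport to the fibre over the terminal object. Hence $e_c$ has the fully faithful right adjoint $f \mapsto [f]$. By (L6), $e$ has a right adjoint $s$ in $\FUN(\J,\CATI)_\lax$, and the unit $\id \to se$ is invertible on strings of length one.

  Precomposition gives an adjunction $s^* \dashv e^*$. The functor $\gamma_b$ is the composite
  \[ \Lax(\B(b,\epsilon(-)),F) \xrightarrow{e^*} \Lax(\J(b,-),F) \longrightarrow F(b), \]
  where the second functor evaluates at the empty string $\emptyset_b$, which is the identity of $b$ in $\J$. By Lemma~\ref{lem:yoneda}, $\gamma_b$ therefore has a left adjoint $v_b$, given by $v_by = \sigma_ys$. The unit at $y$ is the value at $\emptyset_b$ of the morphism
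  \[ m \colon \sigma_y \to \sigma_yse = (v_by)e \]
  induced by the unit of $e \dashv s$. For $f \colon b \to c$, the compatibility of $m$ with the naturality 2-morphisms at $[f]$ gives a commutative square
  \[
    \begin{tikzcd}
      F(f)\sigma_y(\emptyset_b) \arrow{r} \arrow{d} & F(f)(v_by)(\id_b) \arrow{d} \\
      \sigma_y([f]) \arrow{r} & (v_by)(f).
    \end{tikzcd}
  \]
  The left map is invertible because $\sigma_y$ is strong, and the bottom map is invertible because $[f]$ has length one. The composite through the top right corner is the component of $\gamma_f^\sharp$ at $y$, by Remark~\ref{rmk:alg}. So $\gamma$ is cocartesian by Theorem~\ref{thm:transport}(ii).
\end{proof}

\begin{cor}\label{cor:cat}
  The functor $T \colon \ADJ_\B(\CATI) \to \LAX(\B,\CATI)$ has a fully faithful right adjoint $R$, given by $RF = (\Alg_F,U\gamma)$.
\end{cor}
\begin{proof}
  In the comma \itcat{} of Corollary~\ref{cor:res}, the mapping \icat{} from $G\epsilon \to E$ to $\gamma$ is
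  \[ \Nat(G,\Alg_F) \times_{\Lax(G\epsilon,F)} \Lax(E,F) \simeq \Lax(E,F). \]
  Thus $F \mapsto \gamma$ is right adjoint to the target functor, with invertible counit. It takes values in resolutions by Proposition~\ref{propn:counit}.
\end{proof}

To identify $R$ with a Kan extension we need the following observation:

\begin{lemma}\label{lem:strong}
  A morphism $\phi \colon H \to RF$ in $\ADJ_\B(\CATI)$ is strong as a transformation of functors on $\fadj_\B$ if and only if $T\phi$ is strong.
\end{lemma}
\begin{proof}
  One direction is clear, so suppose $T\phi$ is strong. The 2-morphisms $\phi_{j(f)}$ and $\phi_{r_c}$ are always invertible, and it remains to treat $\phi_{l_b}$. By \eqref{eq:rfl}, $(T\phi)_f$ is the composite of $\gamma_c\Alg_F(f)\phi_{l_b}$ with invertible 2-morphisms. Hence $\gamma_c\Alg_F(f)\phi_{l_b}$ is invertible for all $f \colon b \to c$, and Remark~\ref{rmk:alg} shows that $\phi_{l_b}$ is invertible.
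\end{proof}

\begin{cor}\label{cor:ran}
  The adjunction $T \dashv R$ restricts to an adjunction
  \[ i^* : \FUN(\fadj_\B,\CATI) \rightleftarrows \FUN(\fmnd_\B,\CATI) : R. \]
  In particular, for the weight $W_b := \fadj_\B((b,+),i(-))$ there is an equivalence $\Alg_F(b) \simeq \Nat(W_b,F)$, natural in $F \in \FUN(\fmnd_\B,\CATI)$.
\end{cor}
\begin{proof}
  By Lemma~\ref{lem:strong}, $R$ preserves strong transformations and the unit is strong. The second statement follows from the Yoneda lemma.
\end{proof}

\begin{remark}\label{rmk:monadic}
  The definitions in the introduction can now be spelled out. A lax functor $F$ admits algebras if its $W_b$-weighted limit exists for every $b$. A pair $(G,u)$ with $F = T(G,u)$ is monadic if the comparison functor
  \[ \X(Z,G(b)) \to \Nat(W_b,\X(Z,F)) \simeq \Alg_{\X(Z,F)}(b) \]
  is an equivalence for all $Z \in \X$ and all $b$. For $\B = C_0$, the weight is $\fadj(+,-)$, which is the one Riehl and Verity \cite{RV} use to define Eilenberg--Moore objects. In $\CATI$ these agree with Lurie's \icats{} of modules by \cite[\S 8]{Hau}.
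\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Corollary~\ref{cor:cat} gives an adjunction
  \[ \FUN(\X^\op,\ADJ_\B(\CATI)) \rightleftarrows \FUN(\X^\op,\LAX(\B,\CATI)) \]
  with invertible counit. By Lemma~\ref{lem:swap}(i), the two sides contain $\ADJ_\B(\widehat{\X})$ and $\LAX(\B,\widehat{\X})$ as full sub-\itcats{}. These consist of the functors that take all morphisms of $\X^\op$ to transformations that are strong on $\fadj_\B$ and on $\fmnd_\B$, respectively. By Corollary~\ref{cor:ran} the adjunction restricts to
  \[ T : \ADJ_\B(\widehat{\X}) \rightleftarrows \LAX(\B,\widehat{\X}) : R, \]
  with $R$ fully faithful. At each $Z \in \X$, the unit is the comparison map to the right Kan extension along $i$. Weighted limits in $\widehat{\X}$ are computed objectwise, so the image of $R$ consists exactly of the monadic objects.

  By (L3), the Yoneda embedding identifies $\LAX(\B,\X)$ with the full sub-\itcat{} of lax functors with representable values. This proves (iii). It likewise identifies $\ADJ_\B(\X)$ with the full sub-\itcat{} of diagrams with representable values, and it preserves and reflects weighted limits. For $F \in \LAX(\B,\X)$, the value of $RF$ at $(b,-)$ is represented by $F(b)$, and its value at $(b,+)$ is the presheaf $Z \mapsto \Nat(W_b,\X(Z,F))$. So $RF$ lies in $\ADJ_\B(\X)$ precisely when $F$ admits algebras. This gives (i) and (ii).

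  For (iv), let $\B = C_0$ and suppose $R'$ is right adjoint to $T$ for $\X$. Given a monad $F$, let $A$ be the source of the arrow $R'F$. Naturally in $Z \in \X$ we have
  \[ \X(Z,A) \simeq \ADJ_{C_0}(\X)(\id_Z,R'F) \simeq \Lax(T(\id_Z),F) \simeq \ADJ_{C_0}(\widehat{\X})(\id_Z,RF). \]
  The last term is the value at $Z$ of the source of $RF$. This presheaf is thus representable, so $F$ admits algebras.
\end{proof}

\begin{cor}\label{cor:strict}
  Under the hypothesis of Theorem~\ref{thm:main}(ii), the functor $R\epsilon^* \colon \FUN(\B,\X)_\lax \to \FUN(\B^+,\X)$ is fully faithful.
\end{cor}
\begin{proof}
  It suffices to show that $\epsilon^* \colon \FUN(\B,\X)_\lax \to \LAX(\B,\X)$ is fully faithful. Applying $\Map(\A,-)$ to it gives $\Map(\B,\Y) \to \Map(\fmnd_\B,\Y)$, where $\Y = \FUN(\A,\X)_\colax$. By the universal property of the envelope, this is the inclusion of those lax functors whose unit and composition 2-morphisms are invertible. By (L4), that condition can be checked on the objects of $\A$. So $\epsilon^*$ is the inclusion of a full sub-\itcat{}.
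\end{proof}

\section{Monadicity for Presentable $\infty$-Categories}\label{sec:monadicity}
In this section we prove Theorem~\ref{thm:monadicity}. We take $\B$ to be small and $\CATI$ to consist of large \icats{}. The \itcat{} $\PR$ has small limits and cotensors, and these are preserved by the inclusion in $\CATI$ \cite[Propositions 5.5.3.6 and 5.5.3.13]{HTT}. For a lax functor $F$ to $\PR$, the diagram $RF$ computed in $\CATI$ therefore lies in $\PR$, and is the right Kan extension there too.

\begin{remark}
  For ordinary categories, Street proved a Beck-type theorem for lax functors, stated in terms of a different kind of colimit; see \cite{StLax} and \cite[\S 7]{LackMor}.
\end{remark}

\begin{lemma}\label{lem:free}
  Let $F \in \LAX(\B,\PR)$ and $f \colon b \to c$. Then $\Alg_F(f)$ has a left adjoint. For $z \in \Alg_F(c)$ and $h \colon b \to d$, the unit induces an equivalence
  \[ \colim_{(g \colon c \to d,\; gf \to h)} z(g) \longrightarrow (\Alg_F(f)^Lz)(h). \]
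\end{lemma}
\begin{proof}
  The functor $\Alg_F(f)$ is precomposition with the strong transformation $\phi \colon \B(c,\epsilon(-)) \to \B(b,\epsilon(-))$ given by $f$. Let $\Y$ be the \itcat{} of \icats{} with small colimits and functors that preserve these. The inclusion $\Y \to \CATI$ has a left adjoint $\mathcal{P}$, given on small \icats{} by presheaves \cite[\S 5.3.6]{HTT}. By (L5), we can therefore regard $\Alg_F(f)$ as precomposition with $\mathcal{P}\phi$ on mapping \icats{} into $F$ in $\FUN(\fmnd_\B,\Y)_\lax$.

  The components of $\mathcal{P}\phi$ have right adjoints in $\Y$, since restriction of presheaves preserves colimits. By (L6), $\mathcal{P}\phi$ has a right adjoint $\psi$, and precomposition with $\psi$ is left adjoint to $\Alg_F(f)$. Evaluation at $d$ takes this adjunction to one whose right adjoint is the restriction
  \[ \Fun(\B(b,d),F(d)) \to \Fun(\B(c,d),F(d)). \]
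  The unit thus exhibits the component of $\Alg_F(f)^Lz$ at $d$ as the left Kan extension of that of $z$ along $g \mapsto gf$, which is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monadicity}]
  The conditions hold for $RF$ by Remark~\ref{rmk:alg} and Lemma~\ref{lem:free}, so they are necessary.

  Conversely, suppose they hold for $(G,u)$, and put $F := T(G,u)$. The unit $(G,u) \to RF$ has colimit-preserving components $K_b \colon G(b) \to \Alg_F(b)$, with $(K_by)(h) \simeq u_dG(h)y$ for $h \colon b \to d$. We must show that these are equivalences.

  By Lemma~\ref{lem:strong}, $K$ commutes with the left adjoints of $u_c$ and $\gamma_c$. By Lemma~\ref{lem:free}, the value at $h$ of the mate
  \[ \Alg_F(f)^LK_cy \to K_bG(f)^Ly \]
  is the map in (c), so this mate is invertible too. Hence $K_b$ takes the left adjoint $L_f := G(f)^Lv_c$ of $u_cG(f)$ to the left adjoint of $\gamma_c\Alg_F(f)$, compatibly with the units. For $w \in F(c)$ and $y \in G(b)$ it therefore induces an equivalence
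  \[ \Map(L_fw,y) \simeq \Map(w,u_cG(f)y) \simeq \Map(K_bL_fw,K_by). \]
  By (a) and presentability, the objects $L_fw$ generate $G(b)$ under small colimits. For the same reason their images generate $\Alg_F(b)$. As $K_b$ preserves colimits, it is fully faithful and essentially surjective.
\end{proof}

\begin{cor}
  If every morphism in $\B$ has a left adjoint, then $\LAX(\B,\PR)$ is equivalent to the full sub-\itcat{} of $\ADJ_\B(\PR)$ defined by condition (a) alone.
\end{cor}
\begin{proof}
  Condition (b) holds with $G(f)^L = G(f^L)$. The indexing \icat{} in (c) has the terminal object $(hf^L,\ hf^Lf \to h)$, and the map in (c) is invertible by a triangle identity.
\end{proof}

\begin{remark}
  The corollary applies to monads graded by a small rigid monoidal \icat{}. It also applies when $\B_n = S^{\times (n+1)}$ for a non-empty space $S$. In that case it identifies lax functors with presentable \icats{} equipped with a jointly conservative $S$-indexed family of right adjoints in $\PR$. When $S$ has two points, such lax functors are the homotopy-coherent version of the Morita contexts in \cite{LackMor}.
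\end{remark}

\section{Distributive Laws as Cubes}\label{sec:dist}
We end by iterating Theorem~\ref{thm:main}. In this section $\X$ is an \itcat{} with Eilenberg--Moore objects.

\begin{defn}
  Put $\MND(\X) := \LAX(C_0,\X)$. A \emph{distributive law among $n$ monads} in $\X$ is an object of the iterate $\MND^n(\X) \simeq \FUN(\fmnd^{\otimes n},\X)_\lax$.
\end{defn}

\begin{defn}
  We define \emph{distributive cubes} $Q \colon C_1^{\times n} \to \X$ by induction. Every 0-cube is distributive. For $n > 0$, use the last coordinate to view $Q$ as a morphism $w \colon Q_0 \to Q_1$ of $(n-1)$-cubes. Then $Q$ is distributive if
  \begin{itemize}
  \item $Q_1$ is distributive,
  \item every component $w_a$ is a monadic right adjoint,
  \item for every $g \colon a \to a'$ in $C_1^{\times (n-1)}$, the mate $w_{a'}^LQ_1(g) \to Q_0(g)w_a^L$ is invertible.
  \end{itemize}
  We write $t_k$ for the monad of the edge in the $k$th direction that ends at the terminal vertex.
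\end{defn}

\begin{thm}\label{thm:cubes}
  The \itcat{} $\MND^n(\X)$ is equivalent to the full sub-\itcat{} of distributive cubes in $\FUN(C_1^{\times n},\X)$. The diagonal $Q(0,\ldots,0) \to Q(1,\ldots,1)$ of a distributive cube is a monadic right adjoint, and its monad has underlying endomorphism $t_n \cdots t_1$.
\end{thm}

\begin{remark}
  This is a homotopy-coherent form of results of Beck \cite{Beck} and Street \cite{StMnd} for $n = 2$, and of Cheng's composition of iterated distributive laws \cite{Cheng}. In the \icat{} setting, distributive laws between two monads and their composites are considered by Kositsyn \cite{Kos}.
\end{remark}

The second statement uses the following version of a classical fact:

\begin{lemma}\label{lem:create}
  Let $w \colon \cD \to \cC$ be a monadic functor of \icats{} with monad $t$. Let $x \colon K \to \cD$ be a diagram such that $wx$ has a colimit that is preserved by every power of $t$. Then $x$ has a colimit, and $w$ preserves it.
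\end{lemma}
\begin{proof}
  Let $\cC' \subseteq \Fun(K^\triangleright,\cC)$ be the full subcategory of cones $c$ such that $t^kc$ is a colimit cone for all $k \geq 0$. The monad $t$ acts on $\cC'$. Both the inclusion of $\cC'$ and the restriction $\cC' \to \Fun(K,\cC)$ are fully faithful strong morphisms of monads. Applying $\Nat(\fadj(+,-),-)$ identifies the algebras in $\cC'$ with the cones in $\cD$ that lie over $\cC'$, and also with the diagrams $K \to \cD$ that lie over the image of $\cC'$. So $x$ extends to a cone $\bar{x}$ with $w\bar{x} \in \cC'$.

  The bar resolution expresses $\bar{x}$ as the pointwise geometric realization of the cones $w^Lt^kw\bar{x}$. These are colimit cones, hence so is $\bar{x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
  We induct on $n$, the case $n = 0$ being trivial. Put $\Y := \FUN(C_1^{\times (n-1)},\X)$. By the inductive hypothesis and (L3), $\MND^n(\X)$ is the full sub-\itcat{} of $\MND(\Y)$ on the monads whose underlying object is distributive. The \itcat{} $\Y$ has Eilenberg--Moore objects, computed objectwise. Theorem~\ref{thm:main} thus identifies $\MND(\Y)$ with the full sub-\itcat{} of $\FUN(C_1,\Y)$ on the right adjoints $w \colon Q_0 \to Q_1$ with monadic components, and the underlying object of the monad is $Q_1$. By (L6), $w$ is a right adjoint in $\Y$ if and only if its components are right adjoints and the mates in the definition are invertible. This proves the first statement.

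  Now let $Q$ be distributive. Write $d_0,d_1$ for the diagonals of $Q_0,Q_1$, and $w_0,w_1$ for the components of $w$ at the initial and terminal vertices. The diagonal of $Q$ is $d = d_1w_0 \simeq w_1d_0$, which is a right adjoint. For $t := w_0w_0^L$, the mate condition gives
  \[ d_1t \simeq w_1d_0w_0^L \simeq w_1w_1^Ld_1 = t_nd_1. \]
  Hence $dd^L \simeq d_1td_1^L \simeq t_nd_1d_1^L \simeq t_n \cdots t_1$.

  Monadicity is defined representably, so to show that $d$ is monadic we may take $\X = \CATI$ and use the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}. The functors $d_1$ and $w_0$ are monadic, so $d$ is conservative. Let $x$ be a $d$-split simplicial object, and put $y := w_0x$. Since $d_1t^k \simeq t_n^kd_1$, each $t^ky$ is $d_1$-split, and so has a colimit that is preserved by $d_1$. As split colimits are absolute, $d_1$ inverts the map $\colim t^ky \to t^k\colim y$, which is therefore an equivalence. By Lemma~\ref{lem:create}, $x$ has a colimit that is preserved by $w_0$, and hence by $d$.
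\end{proof}

\begin{remark}
  The first part of the argument is not special to monads. If $\X$ has small weighted limits and $\B_1,\ldots,\B_n$ are small, the same induction gives a fully faithful functor
  \[ \LAX(\B_n,\ldots,\LAX(\B_1,\X)\ldots) \hookrightarrow \FUN(\B_1^+ \times \cdots \times \B_n^+,\X). \]
  For ordinary 2-categories and $n = 2$, the objects on the left are the distributive laws between lax functors studied in \cite{Hirata}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AGH} F.~Abell\'an, A.~Gagna and R.~Haugseng, \emph{Straightening for lax transformations and adjunctions of $(\infty,2)$-categories}, Selecta Math. \textbf{31} (2025). Numbering as in arXiv:2404.03971.
\bibitem{AHM} F.~Abell\'an, R.~Haugseng and L.~Martini, \emph{Free fibrations, lax colimits and Kan extensions for $(\infty,2)$-categories}, arXiv:2602.07604.
\bibitem{AMR} D.~Ayala, A.~Mazel-Gee and N.~Rozenblyum, \emph{Stratified noncommutative geometry}, arXiv:1910.14602.
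\bibitem{BP} W.~Balderrama and P.~Pstr\c{a}gowski, \emph{Unstable synthetic deformations I: Malcev theories}, arXiv:2601.08802.
\bibitem{Beck} J.~Beck, \emph{Distributive laws}, Lecture Notes in Math. \textbf{80}, Springer, 1969, 119--140.
\bibitem{Cheng} E.~Cheng, \emph{Iterated distributive laws}, arXiv:0710.1120.
\bibitem{Fujii} S.~Fujii, \emph{A 2-categorical study of graded and indexed monads}, arXiv:1904.08083.
\bibitem{GHL} A.~Gagna, Y.~Harpaz and E.~Lanari, \emph{Gray tensor products and lax functors of $(\infty,2)$-categories}, Adv. Math. \textbf{391} (2021).
\bibitem{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. \textbf{279} (2015), 575--716.
\bibitem{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017).
\bibitem{HauMor} R.~Haugseng, \emph{The higher Morita category of $E_n$-algebras}, Geom. Topol. \textbf{21} (2017).
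\bibitem{Hau} R.~Haugseng, \emph{On lax transformations, adjunctions, and monads in $(\infty,2)$-categories}, Higher Structures \textbf{5} (2021), arXiv:2002.01037.
\bibitem{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten, \emph{Lax monoidal adjunctions, two-variable fibrations and the calculus of mates}, Proc. Lond. Math. Soc. \textbf{127} (2023).
\bibitem{Heine} H.~Heine, \emph{A duality between monads and monadic morphisms}, arXiv:1712.00555.
\bibitem{Hinich} V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. \textbf{367} (2020).
\bibitem{Hirata} K.~Hirata, \emph{Generalization of formal monad theory to lax functors}, arXiv:2301.06420.
\bibitem{Kos} R.~Kositsyn, \emph{Factorization systems in $\infty$-categories}, arXiv:2105.14654.
\bibitem{LackLim} S.~Lack, \emph{Limits for lax morphisms}, Appl. Categ. Structures \textbf{13} (2005).
\bibitem{LackMor} S.~Lack, \emph{Morita contexts as lax functors}, Appl. Categ. Structures \textbf{22} (2014), arXiv:1209.4436.
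\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.
\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
\bibitem{RV} E.~Riehl and D.~Verity, \emph{Homotopy coherent adjunctions and the formal theory of monads}, Adv. Math. \textbf{286} (2016), 802--888.
\bibitem{SS} S.~Schanuel and R.~Street, \emph{The free adjunction}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{27} (1986).
\bibitem{StMnd} R.~Street, \emph{The formal theory of monads}, J. Pure Appl. Algebra \textbf{2} (1972), 149--168.
\bibitem{StLax} R.~Street, \emph{Two constructions on lax functors}, Cahiers Topologie G\'eom. Diff\'erentielle \textbf{13} (1972), 217--264.
\bibitem{Zag} D.~Zaganidis, \emph{Towards an $(\infty,2)$-category of homotopy coherent monads in an $\infty$-cosmos}, Ph.D. thesis, EPFL, 2017.
\end{thebibliography}

\end{document}
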